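\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\X}{\mathbf X}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}

\title{Hamiltonian structure of isomonodromic deformation systems\\ for arbitrary classical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

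\begin{abstract}
For the rational $r$-matrix, isomonodromic deformations are known to split into a flat Poisson ``explicit derivative'' and the Hamiltonian flow of a spectral invariant. This is extended to every nondegenerate classical $r$-matrix with spectral parameter of a semisimple Lie algebra, skew-symmetric or not, and to unramified poles of any order, with repeated eigenvalues allowed. The Lax matrix has to be corrected by a connection determined by the regular part of $r$, and this correction is unique up to shift elements. For generic poles, the $\tau$-function of every solution is shown to be holomorphic on the universal cover of the space of times. All spectral invariants are meromorphic there, and the solution continues along every path that avoids the zeros of $\tau$. An example shows that the Lax matrix itself can have movable essential singularities.
\end{abstract}

\section{Introduction and results}

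\subsection{Isomonodromic systems and classical $r$-matrices}

Schlesinger's equations for linear systems with simple poles were extended to poles of any order by Jimbo, Miwa and Ueno \cite{JMU}, who also introduced the $\tau$-function. Miwa \cite{Mi} and Malgrange \cite{Ma} proved that $\tau$ is holomorphic on the universal cover of the space of deformation parameters.

Harnad \cite{Ha} found that some of these equations arise from isospectral flows for the rational $r$-matrix, when Casimir functions are allowed to serve as times. Bertola, Harnad and Hurtubise \cite{BHH} proved this for all the systems of \cite{JMU}. Each deformation is a sum $\nabla_t+\X_{H_t}$, where $H_t$ is a spectral invariant and the fields $\nabla_t$ form a flat Poisson connection, the \emph{Birkhoff connection}. Yamakawa \cite{Ya1,Ya2} gave a description of the same kind, which covers reductive groups and nongeneric unramified poles. In rank two, $\nabla$-invariant coordinates were later constructed in \cite{MA}, and for a ramified pole in \cite{Al}.

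All of this concerns one $r$-matrix. The isospectral theory exists for every solution of the classical Yang--Baxter equation. These include the trigonometric and elliptic solutions \cite{BD}, Stolin's rational solutions \cite{St}, and the much larger class of non-skew-symmetric ones \cite{Ch,Ab,AMS}. Isomonodromic counterparts with simple poles were studied for the elliptic $r$-matrix in \cite{KS,Ta}, and for non-skew-symmetric $r$-matrices by Skrypnyk \cite{Sk2}. The Hamiltonian descriptions in higher genus \cite{Kr,Hu} are of a different kind, since the moduli of the bundle are part of their phase space.

In this work the theorem of \cite{BHH} is proved for every $r$-matrix and for unramified poles of any order (Theorems \ref{ham} and \ref{conn}). A Miwa--Malgrange theorem is then proved for the resulting equations (Theorem \ref{tau}). No priority is claimed for the simple pole case of the first two theorems, or for the identity (\ref{sym}) on which that case rests; they overlap with \cite{Sk2}. The local properties of $\nabla$ at a single pole are those of \cite{BHH,Ya2}, and we include short proofs. To our knowledge, Theorem \ref{ham} is new for general $r$ as soon as one pole is irregular, and Theorem \ref{tau} is new for general $r$ even with simple poles.

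\subsection{General $r$-matrices and Lax matrices}

Let $G$ be a connected complex reductive group, $\g$ its Lie algebra and $\h$ a Cartan subalgebra. Fix a nondegenerate invariant symmetric form $(\,,\,)$ on $\g$, and let ${}^T$ denote transposition in $\operatorname{End}\g\simeq\g\otimes\g$. A prime denotes $\partial/\partial z$. An \emph{$r$-matrix} on a domain $\Sigma\subset\C$ is a function
\[
r(z,w)=\frac1{z-w}+\rho(z,w),\qquad \rho:\Sigma\times\Sigma\to\operatorname{End}\g\ \text{ holomorphic},
\]
that satisfies the generalized classical Yang--Baxter equation
\begin{equation}\label{cybe}
[r(z,v)x,\,r(z,w)y]=r(z,v)[x,\,r(v,w)y]+r(z,w)[r(w,v)x,\,y],\qquad x,y\in\g .
\end{equation}
Skew-symmetry is not assumed. The rational $r$-matrix is $\rho=0$.

Let $\cM$ be the space of $\g$-valued meromorphic functions on $\Sigma$ with finitely many poles, and $\cO\subset\cM$ the holomorphic ones. For elements of $\cM$, or for collections of Laurent series at finitely many points, put
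\begin{gather*}
\langle X,Y\rangle=\sum_p\res_{z=p}(X,Y)\,dz,\\
\Pi X(z)=\sum_p\res_{w=p}r(z,w)X(w)\,dw,\qquad \Pi^*X(z)=-\sum_p\res_{w=p}r(w,z)^TX(w)\,dw .
\end{gather*}
We write $X\equiv Y$ when $X$ and $Y$ have the same principal parts. Then $\Pi X\equiv X\equiv\Pi^*X$, and both maps vanish on $\cO$. An element of $W:=\Pi\cM$, or of $W^*:=\Pi^*\cM$, is therefore determined by its principal parts. A \emph{shift element} \cite{Sk1} is a function $b\in\cO$ with $\langle b,[W,W]\rangle=0$. We fix one; $b=0$ is allowed.

At a pole $c$, put $\zeta=z-c$. An \emph{irregular type} is a sum $T=\sum_{j=1}^dT_j\zeta^{-j}$ with $T_j\in\h$ and $d\ge0$. For a root $\alpha$, let $d_\alpha$ be the order of the pole of $\alpha(T)$, with $d_\alpha=0$ if $\alpha(T)=0$. The numbers $d$ and $d_\alpha$ are kept fixed. Then $T$ ranges over an open subset $\ft^\circ$ of the vector space
\[
\ft=\Big\{S=\sum_{j=1}^dS_j\zeta^{-j}:\ S_j\in\h,\ \ \alpha(S_j)=0\text{ for }j>d_\alpha\Big\}.
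\]
Set
\[
\m_0=\h\oplus\bigoplus_{d_\alpha=0}\g_\alpha,\qquad \m_k=\bigoplus_{d_\alpha=k}\g_\alpha\quad(k\ge1),\qquad \m=\bigoplus_{k\ge1}\m_k .
\]
A principal part $\ell$ has \emph{type} $T$ if $\ell\equiv\Ad_P(T'+\Lambda/\zeta)$ for some $P\in G[[\zeta]]$ and $\Lambda\in\m_0$. The pole is \emph{generic} if $d_\alpha=d$ for all $\alpha$. This includes all simple poles, and all the poles allowed in \cite{BHH}.

Fix such data at $N$ poles. The space of times $\cT$ consists of the tuples $(c_\nu,T^\nu)_{\nu=1}^N$ with distinct $c_\nu\in\Sigma$ and $T^\nu\in\ft_\nu^\circ$. The \emph{times} are the $c_\nu$ and linear coordinates on the $\ft_\nu$. The phase space $\cP\to\cT$ consists of the tuples $(c_\nu,T^\nu,\ell^\nu)$ with $\ell^\nu$ of type $T^\nu$. It carries the Lie--Poisson bracket
\[
\{f_1,f_2\}=\langle\ell,[df_1,df_2]\rangle,\qquad df_i\in\bigoplus_\nu\g[[z-c_\nu]],
\]
for which the times are Casimir functions. We write $\X_H=\{\,\cdot\,,H\}$. The \emph{Lax matrix} is
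\begin{equation}
L=b+\Pi^*\ell ,
\end{equation}
and it satisfies the $r$-matrix relation
\begin{equation}\label{rPB}
\{(L(z),x),(L(w),y)\}=(L(z),[r(z,w)y,x])-(L(w),[r(w,z)x,y]).
\end{equation}

\subsection{Nonautonomous Hamiltonian deformations}

Near $c_\nu$ one can write $L=\Ad_PM$, with $P\in G[[\zeta]]$ and $M\in (T^\nu)'+\zeta^{-1}\m_0[[\zeta]]$ (Lemma \ref{normal}). For a coordinate $t$ on $\ft_\nu$, with $S_t=\partial T^\nu/\partial t$, and for the position $c_\nu$, define
\begin{equation}\label{defH}
\begin{aligned}
Q_t&=\Ad_PS_t, & H_t&=-\res_{z=c_\nu}(S_t,M)\,dz,\\
Q_{c_\nu}&=-L, & H_{c_\nu}&=\tfrac12\res_{z=c_\nu}(L,L)\,dz .
\end{aligned}
\end{equation}
Each $Q$ is a Laurent series at $c_\nu$, and is taken to be zero at the other poles. For every time $t$ put $U_t=\Pi Q_t\in W$. The $H_t$ are spectral invariants. For $\g=\mathfrak{gl}_n$ and generic poles they are given by the same residues of eigenvalues as in \cite{BHH}.

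The isospectral flow $[U_t,L]$ becomes a zero curvature equation when $U_t'$ is added to it. For general $r$, however, $U_t'$ is not a variation of the Lax matrix. We call $A\in\cO$ \emph{compatible} with $r$ if
\[
D_AW\subset W^*,\qquad D_A:=\partial_z-\ad A ,
\]
and we consider the linear system
\begin{equation}\label{lin}
\Psi'=(A+L)\Psi,\qquad \partial_t\Psi=U_t\Psi\quad\text{for all times }t .
\end{equation}
The principal parts of $U_t$ are the ones that define isomonodromic deformations in \cite{JMU,Bo,Ya2}. Derivatives with respect to parameters are always taken at fixed $z$.

\begin{theorem}\label{ham}
Let $A$ be compatible with $r$, and let $s,t$ be any two times.
\begin{enumerate}
\item $\X_{H_t}L=[U_t,L]$ and $\{H_s,H_t\}=0$.
\item There is a unique vector field $\nabla_t$ on $\cP$ with $\nabla_ts=\delta_{st}$ for all $s$ and $\nabla_tL=D_AU_t$. These fields commute, preserve the Poisson bracket, and satisfy $\nabla_sH_t=\nabla_tH_s$.
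\item The fields $\DD_t=\nabla_t+\X_{H_t}$ commute. Their integral manifolds are exactly the local sections of $\cP\to\cT$ along which (\ref{lin}) is consistent. On each of them the form
\[
d\ln\tau:=\sum_tH_t\,dt
\]
is closed.
\end{enumerate}
\end{theorem}

For semisimple $\g$ the hypothesis can always be met, and it cannot be avoided.

\begin{theorem}\label{conn}
\begin{enumerate}
\item Let $\g$ be semisimple, with the Killing form. For every $r$-matrix, the function $A_r\in\cO$ defined by
\begin{equation}\label{Ar}
(A_r(z),x)=\tr\big(\ad x\circ\rho(z,z)\big),\qquad x\in\g,
\end{equation}
is compatible with $r$. The compatible functions are exactly the sums of $A_r$ and a shift element.
\item Let $\g$ be reductive, let at least one pole be generic, and let $A\in\cO$. If the consistency conditions of (\ref{lin}) have a solution through every point of $\cP$, then $A$ is compatible with $r$.
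\end{enumerate}
\end{theorem}

\begin{theorem}\label{tau}
Let $\g$ be semisimple, with the Killing form, let $r$ be any $r$-matrix, and let $A=A_r$. Assume that all poles are generic. Let $L(z;t)$ be any local solution of the equations of Theorem \ref{ham}, and let $\widetilde\cT$ be the universal cover of $\cT$.
\begin{enumerate}
\item $\tau$ extends to a holomorphic function on $\widetilde\cT$.
\item The solution continues analytically along a path if and only if $\tau$ has no zero on that path.
\item For each invariant polynomial $p$ on $\g$, the function $p(L(z;t))$ extends meromorphically to $\Sigma\times\widetilde\cT$, with poles only on $z=c_\nu$ and $\tau=0$.
\end{enumerate}
\end{theorem}

The choice $A=A_r$ in Theorem \ref{tau} loses no equations, since $b$ is arbitrary. Appendix \ref{app} shows that $p(L)$ cannot be replaced by $L$ in part 3.

\section{An illustrative example: a rational $r$-matrix of Stolin}

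Take $\g=\mathfrak{sl}_2$, with its standard basis $e,h,f$ and the trace form. The function
\[
r(z,w)x=\frac{x}{z-w}+z\,(h,x)\,e-w\,(e,x)\,h
\]
is a skew-symmetric $r$-matrix on $\C$ \cite{St}. Put one double pole at $z=0$, with $T=th/z$, and take $b=0$. Then
\[
L=\frac{\ell_2}{z^2}+\frac{\ell_1}{z}-(e,\ell_2)h+z(h,\ell_1)e,\qquad
U_t=-\frac1t\Big(\frac{\ell_2}z+z(h,\ell_2)e\Big),\qquad t^2=\tfrac12(\ell_2,\ell_2).
\]
Expanding the eigenvalue of $L$ at $z=0$ gives
\[
H_t=\frac1t\Big(\tfrac12(\ell_1,\ell_1)-(e,\ell_2)(h,\ell_2)-\frac{(\ell_1,\ell_2)^2}{4t^2}\Big).
\]
The principal part of $U_t'$ prescribes the explicit derivative $\nabla_t\ell_2=\ell_2/t$, $\nabla_t\ell_1=0$. The identity $(h,x)e-(e,x)h=-[e,x]$ then gives
\[
\nabla_tL-U_t'=-\frac1t[e,\ell_2]\ne0 .
\]
So the prescription $\nabla_tL=U_t'$ of the rational case is inconsistent here.

The Killing form is four times the trace form, and (\ref{Ar}) gives $A_r=-ze$. The defect above equals $[ze,U_t]=-[A_r,U_t]$. Hence $\nabla_tL=D_{A_r}U_t$, and $\nabla_t+\X_{H_t}$ is an isomonodromic deformation of the operator $\partial_z+ze-L$.

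\section{Isomonodromic deformations: general Lax matrices}

\subsection{The spaces $W$ and $W^*$}

The first lemma is standard; compare \cite{Ch,Ab}. All contours below bound regions in $\Sigma$.

\begin{lemma}\label{W}
\begin{enumerate}
\item If $U\in W$ and $\gamma$ encloses all its poles, then $\oint_\gamma r(y,z)U(z)\,dz=0$ for $y$ inside $\gamma$.
\item $W$ is closed under the pointwise bracket.
\item $W^*=\{Y\in\cM:\langle W,Y\rangle=0\}$. Hence $[W,L]\subset W^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $y$ is not a pole of $U$, the residue at $z=y$ is $-U(y)$ and the other residues add up to $\Pi U(y)=U(y)$. The remaining values of $y$ follow by continuity.

2. Let $U,V\in W$. In (\ref{cybe}) put $x=U(v)$ and $y=V(w)$. Integrate $v$ over small circles around all the poles, and $w$ over slightly larger ones, with $z$ outside. The left side gives $[U,V](z)$. The first term on the right gives zero by part 1, and the second gives $\Pi[U,V](z)$.

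3. Interchanging the integrations and using part 1 gives $\langle U,\Pi^*Y\rangle=0$ for $U\in W$. Conversely, if $\langle W,Y\rangle=0$, then $Y-\Pi^*Y$ is holomorphic and orthogonal to all principal parts, so it vanishes. Finally, $\langle V,[U,L]\rangle=\langle[V,U],b+\Pi^*\ell\rangle=0$ for $U,V\in W$.
\end{proof}

Relation (\ref{rPB}) follows. The differential of $(L(z),x)$ is $-r(\cdot,z)x$. The function $[r(\cdot,z)x,r(\cdot,w)y]$ pairs to zero with $L$, so the residues at the $c_\nu$ can be replaced by minus those at $z$ and $w$.

Residues can be written as integrals over fixed contours. Hence $W$ and $W^*$ are stable under differentiation with respect to parameters, including the positions of the poles.

\subsection{Local normal forms and spectral invariants}

We work at one pole. Let $G_k\subset G$ be the centralizer of $T_{k+1},\dots,T_d$. It is connected, with Lie algebra $\m_0\oplus\dots\oplus\m_k$, and $G_0$ fixes every $S\in\ft$. For $M\in T'+\zeta^{-1}\m_0[[\zeta]]$ and $k\ge1$, the map
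\begin{equation}\label{adM}
\ad M:\ \zeta^{n}\m_k[[\zeta]]\longrightarrow\zeta^{n-k-1}\m_k[[\zeta]]
\end{equation}
is bijective, because its leading coefficient $-k\ad T_k$ is invertible on $\m_k$.

\begin{lemma}\label{normal}
Let $L$ be a Laurent series with $\Ad_{P_0}^{-1}L\equiv T'+\Lambda/\zeta$, where $P_0\in G[[\zeta]]$ and $\Lambda\in\m_0$. There is $P\in G[[\zeta]]$ such that $M=\Ad_P^{-1}L$ lies in $T'+\zeta^{-1}\m_0[[\zeta]]$. It is unique up to right multiplication by $G_0[[\zeta]]$, and $\Ad_PS\equiv\Ad_{P_0}S$ for all $S\in\ft$.
\end{lemma}

\begin{proof}
Suppose that the $\m$-component of the current conjugate of $L$ is $O(\zeta^n)$, with $n\ge0$. By (\ref{adM}), conjugation by a suitable $e^X$, with $X\in\bigoplus_k\zeta^{n+k+1}\m_k[[\zeta]]$, cancels it up to terms $O(\zeta^{n+1})$. The product of these factors converges and gives $P$. Since $[X,S]\in\zeta\g[[\zeta]]$, none of them changes the principal part of the conjugate of $S$.

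For uniqueness, let $u\in G_k[[\zeta]]$, $k\ge1$, conjugate one such series $M$ into another. Subtract from both the terms of $T'$ with $j>k$, which $u$ fixes. The leading coefficients then show that $u(0)\in G_{k-1}$. Write $u=e^Xu_1$, with $u_1\in G_{k-1}[[\zeta]]$ and $X\in\zeta\m_k[[\zeta]]$. If $X=X_n\zeta^n+\cdots$ with $X_n\neq0$, the $\m_k$-component of $\Ad_uM$ begins with $-k[X_n,T_k]\zeta^{n-k-1}\ne0$, which is impossible. So $u\in G_{k-1}[[\zeta]]$. Descending from $k=d$ gives $u\in G_0[[\zeta]]$.
\end{proof}

Thus (\ref{defH}) is well defined, $[Q_t,L]=0$, and the principal part of $Q_t$ depends only on $(T,\ell)$.

The proof also identifies the set of pairs $(T,\ell)$ with $\ft^\circ\times(J\times_B\m_0)$. Here $J=G[[\zeta]]/\zeta^{d+1}$, and $B$ is the connected subgroup with Lie algebra $\m_0[[\zeta]]\oplus\bigoplus_k\zeta^{k+1}\m_k[[\zeta]]$ modulo $\zeta^{d+1}$. By (\ref{adM}), this manifold is immersed in $\ft^\circ\times\g^{d+1}$. It is a union of coadjoint orbits of $J$, so the Lie--Poisson bracket restricts to it.

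To see that $H_t$ is a spectral invariant, conjugate the semisimple part of $M$ into $\h$ by $G_0$, over the field of Puiseux series. The result $\lambda=T'+O(\zeta^{-1})$ satisfies $(S,M)=(S,\lambda)$. The invariant polynomials of $L$ determine $\lambda$ up to the stabilizer of $T$ in the Weyl group, and this stabilizer fixes $S$.

Now let $\delta$ be any variation of $L$ in this class. Then $\delta L=\Ad_P(\delta M+[P^{-1}\delta P,M])$. Since $[S_t,M]=0$ and $\delta S_t=-S_t'\,\delta c$, we obtain
\begin{equation}\label{dH}
\delta H_t=-\langle Q_t,\delta L\rangle+\delta c\,\res_{z=c}(S_t',M)\,dz,\qquad
\delta H_c=-\langle Q_c,\delta L\rangle .
\end{equation}
Adding a holomorphic function $a$ to $L$ does not change the principal part of $Q_t$. Therefore, for every time $t$,
\begin{equation}\label{affine}
H_t(L+a)=H_t(L)-\langle Q_t,a\rangle .
\end{equation}

\subsection{The connection determined by an $r$-matrix}

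\begin{proof}[Proof of Theorem \ref{conn}]
1. By Lemma \ref{W}, $A$ is compatible if and only if
\begin{equation}\label{cocycle}
\langle U',V\rangle=\langle A,[U,V]\rangle\qquad\text{for all }U,V\in W .
\end{equation}
The last assertion of part 1 follows from this. We verify (\ref{cocycle}) for $A_r$ by a trace computation, in the spirit of Tate's construction of residues \cite{Tate}.

Let $\gamma_1$ consist of small circles around the poles of $U$ and $V$, and $\gamma_2$ of slightly larger ones. The function $z\mapsto[U(z),r(z,w)x]$ lies in $W$, so it equals $\Pi$ of its principal parts. For $z,w$ outside $\gamma_1$ this says
\[
\ad U(z)\,r(z,w)-r(z,w)\ad U(w)=\frac1{2\pi i}\oint_{\gamma_1}r(z,y)\ad U(y)\,r(y,w)\,dy .
\]
As $w\to z$, the left side tends to $\ad U'(z)+[\ad U(z),\rho(z,z)]$. Multiply by $\ad V(z)$ and take the trace. By (\ref{Ar}),
\[
(U',V)(z)-(A_r,[U,V])(z)=\frac1{2\pi i}\oint_{\gamma_1}\tr\big(\ad U(y)\,r(y,z)\ad V(z)\,r(z,y)\big)\,dy .
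\]
Now integrate $z$ over $\gamma_2$. For $y\in\gamma_1$, the function $z\mapsto[V(z),r(z,y)x]$ lies in $W$ and has all its poles inside $\gamma_2$. By Lemma \ref{W}(1), the right side integrates to zero. This is (\ref{cocycle}).

2. Consistency of (\ref{lin}) requires $\partial_tL=D_AU_t+[U_t,L]$. Both $\partial_tL$ and $[U_t,L]$ lie in $W^*$, so $D_AU_t\in W^*$ at every point of $\cP$.

Let $c$ be the generic pole. If it is simple, then $U_c=-r(\cdot,c)x$, where the residue $x\in\g$ is arbitrary. Otherwise every $S=E/\zeta$ with $E\in\h$ belongs to $\ft$. It gives $U=r(\cdot,c)\Ad_{P(0)}E$, and the elements $\Ad_{P(0)}E$ span $\g$. In both cases $D_Ar(\cdot,c)x\in W^*$ for all $c\in\Sigma$ and $x\in\g$. The functions $r(\cdot,c)x$ and their derivatives in $c$ span $W$, so $A$ is compatible.
\end{proof}

The principal part of $D_Ar(\cdot,w)x$ is $-x(z-w)^{-2}-[A(w),x](z-w)^{-1}$. Applying $\Pi^*$ to it shows that compatibility is equivalent to
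\begin{equation}\label{sym}
\partial_zr(z,w)-\ad A(z)\,r(z,w)=\big(\partial_wr(w,z)-\ad A(w)\,r(w,z)\big)^T .
\end{equation}
If $r$ is skew-symmetric and depends only on $z-w$, this holds with $A=0$. Theorem \ref{ham} therefore applies without correction to all the solutions of Belavin and Drinfeld.

Semisimplicity is needed in Theorem \ref{conn}(1). For $\mathfrak{gl}_n$, let $\rho$ be any holomorphic function $\phi(z,w)$ times the projection onto scalar matrices. This is an $r$-matrix, but (\ref{sym}) has a solution only if $\partial_z\phi(z,w)=\partial_w\phi(w,z)$.

For a holomorphic $G$-valued function $\chi$, write $\chi\cdot A=\Ad_\chi A+\chi'\chi^{-1}$. Replacing $r(z,w)$ by $\Ad_{\chi(z)}r(z,w)\Ad_{\chi(w)}^{-1}$ changes $\rho(z,z)$ into its conjugate plus $\ad(\chi'\chi^{-1})$. Hence
\begin{equation}\label{cov}
A_r\longmapsto\chi\cdot A_r ,
\end{equation}
so $A_r$ transforms as a connection.

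\section{Birkhoff connection and Hamiltonian structure}

In this section we prove Theorem \ref{ham}, and write $D=D_A$.

\subsection{Construction of the Birkhoff connection}

Variations of $L$ lie in $W^*$, and so does $DU_t$. The equation $\nabla_tL=DU_t$ is therefore equivalent to the local conditions $\nabla_t\ell\equiv DQ_t$.

Near each pole choose a holomorphic $\chi$ with $\chi\cdot A=0$. The map $\ell\mapsto\Ad_\chi\ell$, taken on principal parts, is a Poisson map and preserves the times. It replaces $Q_t$ by $\Ad_\chi Q_t$, and $D$ by $\partial_z$. In the local computations of Sections 4.1--4.3 we may thus assume $A=0$, so that the conditions read $\nabla_t\ell\equiv Q_t'$.

For $t=c_\nu$, they are solved by moving $c_\nu$ while fixing all the coefficients of $T^\nu$ and $\ell^\nu$.

For a coordinate $t$ on $\ft_\nu$, let $a$ be the $\m$-component of $P^{-1}P'$, and set
\[
X_t=(\ad M)^{-1}\ad S_t\,(a).
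\]
By (\ref{adM}), $X_t\in\zeta\m[[\zeta]]$. The variation $\delta M=S_t'$, $\delta P=PX_t$ is therefore tangent to $\cP$ and has $\delta T=S_t$. It gives
\[
\delta L=\Ad_P\big(S_t'+[X_t,M]\big)=\Ad_P\big(S_t'+[a,S_t]\big)=Q_t' .
\]
This constructs $\nabla_t$. It is unique because the times and $L$ separate tangent vectors.

\subsection{Commutativity}

We claim that
\begin{equation}\label{nablaU}
\nabla_sU_t=\nabla_tU_s .
\end{equation}
Both sides lie in $W$, so it suffices to compare principal parts. If $s$ and $t$ belong to different poles, neither side has a pole. If $s=c_\nu$ and $t$ is a coordinate on $\ft_\nu$, both sides are $\equiv-Q_t'$. If both are coordinates on $\ft_\nu$, then
\[
\nabla_sQ_t\equiv\Ad_P[X_s,S_t]=-\Ad_P\big(\ad S_t\,(\ad M)^{-1}\ad S_s\,(a)\big).
\]
This is symmetric in $s$ and $t$, since $S_s$, $S_t$ and $M$ commute. So (\ref{nablaU}) holds. It follows that $\nabla_s\nabla_tL=D\nabla_sU_t$ is symmetric, and $[\nabla_s,\nabla_t]=0$.

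\subsection{Preservation of the Poisson bracket}

The bracket of the coefficients of $\ell$ does not involve the $c_\nu$, so $\nabla_{c_\nu}$ preserves it. For $t$ a coordinate on $\ft_\nu$, only the functions $f_Y=\langle Y,\ell^\nu\rangle$, with $Y\in\g[[\zeta]]$, need to be checked. They satisfy
\[
\{f_Y,f_Z\}=f_{[Y,Z]},\qquad \nabla_tf_Y=-\langle Y',Q_t\rangle .
\]
The Hamiltonian field of $f_Z$ is $\delta\ell\equiv[Z,\ell]$, under which $\delta Q_t\equiv[Z,Q_t]$. Hence
\[
\{\nabla_tf_Y,f_Z\}+\{f_Y,\nabla_tf_Z\}=-\langle[Y',Z]+[Y,Z'],Q_t\rangle=\nabla_t\{f_Y,f_Z\}.
\]

\subsection{Hamiltonian flows and zero curvature equations}

Put $R_t=U_t-Q_t$, which is regular at every pole. At fixed times, (\ref{dH}) and $\langle U_t,\delta L\rangle=0$ give $\delta H_t=\langle R_t,\delta\ell\rangle$. Thus
\[
\X_{H_t}L\equiv[R_t,L]=[U_t,L].
\]
Both ends lie in $W^*$, so they are equal. Then $\{H_s,H_t\}=-\langle Q_s,[U_t,L]\rangle=0$, because $[Q_s,L]=0$. This proves part 1 of the theorem.

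Next, expand $\langle R_s,DR_t\rangle=0$. Since $\langle U_s,DU_t\rangle=0$ and $D$ is skew, we get
\[
\langle Q_s,DU_t\rangle-\langle Q_t,DU_s\rangle=\langle Q_s,DQ_t\rangle .
\]
By (\ref{dH}), the left side is $\nabla_sH_t-\nabla_tH_s$, apart from the term containing $\delta c$. There are three cases.
\begin{itemize}
\item For different poles the right side vanishes, and there is no extra term.
\item For two coordinates on $\ft_\nu$ the right side is $\langle S_s,S_t'\rangle=0$, and there is no extra term.
\item For $s$ a coordinate on $\ft_\nu$ and $t=c_\nu$, the right side is $-\langle S_s,M'\rangle$. The extra term is $-\langle S_s',M\rangle$, and the sum is the residue of a derivative.
\end{itemize}
So $\nabla_sH_t=\nabla_tH_s$, which completes part 2.

As $\nabla_s$ is a Poisson field, $[\nabla_s,\X_H]=\X_{\nabla_sH}$. Parts 1 and 2 now give $[\DD_s,\DD_t]=0$ and $\DD_sH_t=\DD_tH_s$. The latter is the closedness of $\sum H_t\,dt$. Also,
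\begin{equation}\label{zc}
\DD_t(A+L)=U_t'+[U_t,A+L],
\end{equation}
which is the consistency condition between the $z$-equation and the $t$-equation in (\ref{lin}).

It remains to prove that $\DD_sU_t-\DD_tU_s-[U_s,U_t]=0$. By (\ref{nablaU}), the terms containing $\nabla$ cancel. We have $\X_{H_s}U_t\equiv[R_s,Q_t]$ and $[Q_s,Q_t]=0$, so the rest is
\[
\equiv[U_s,Q_t]+[Q_s,U_t]-[U_s,U_t]=-[R_s,R_t]\equiv0 .
\]
The expression lies in $W$ and has no poles, so it vanishes. This proves Theorem \ref{ham}. \qed

\section{The $\tau$-function and the Painlev\'e property}

We now prove Theorem \ref{tau}, taking $G$ to be the adjoint group. The idea of comparing $\tau$ with the determinant of a Toeplitz operator comes from the rational case \cite{Ma,Pa}. For general $r$ we have no group with Lie algebra $W$ in which to factorize. We therefore work in the adjoint representation, and transport the $r$-matrix itself along the deformation.

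\subsection{The deformed bundle}

We use the following result of Malgrange \cite{Ma}. For reductive groups, see \cite[Sections 2--3]{Bo} and \cite[Section 3]{BHeH}.

\begin{quote}
Let a germ of a meromorphic $G$-connection at $\zeta=0$ have a generic irregular type, with $d\ge1$. Then it is the restriction of a flat meromorphic connection on a $G$-bundle over a neighbourhood of $\{0\}\times\widetilde{\ft^\circ}$, where $\widetilde{\ft^\circ}$ is the universal cover of $\ft^\circ$. This connection has poles only along $\zeta=0$. There it is formally gauge equivalent, locally in $T$, to $d-d(T+\Lambda\ln\zeta)$, with $\Lambda\in\h$ constant.
\end{quote}

Let $t_0$ be the initial point, and fix a path in $\cT$ starting there. Choose a smoothly bounded domain $\Sigma_0$, relatively compact in $\Sigma$, which contains all the poles along the path. Let $\gamma=\partial\Sigma_0$. Let $\cT_0$ be the universal cover of the part of $\cT$ where all poles lie in $\Sigma_0$.

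The initial connection $\partial_z-A_r-L(z;t_0)$ extends to a flat meromorphic connection on a $G$-bundle over $\Sigma\times\cT_0$. Indeed, the complement of the polar divisors is a fibre bundle over the simply connected base $\cT_0$, and it has a section. So the monodromy representation extends to it. Near an irregular pole, glue in the family quoted above. Near a simple pole, glue in the initial germ, written in the variable $z-c_\nu$.

By Grauert's theorem, the bundle is trivial over the product of a neighbourhood of $\overline{\Sigma_0}$ with a small ball in $\cT_0$. In such a frame the connection is
\[
d-\cA\,dz-\cU,\qquad \cU=\sum_t\cU_t\,dt .
\]
The formal normal form and Lemma \ref{normal} show that $\cA$ has the prescribed types, and that $\cU_t\equiv Q_t(\cA)$. Here $Q_t(\cA)$ is (\ref{defH}) with $\cA$ in place of $L$. At $t_0$ we use the given frame.

Parallel transport of the initial frame in the time directions gives a $G$-valued function $\varphi(z,t)$, for $z$ near $\gamma$, such that
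\[
\partial_t\varphi=\cU_t\varphi,\qquad\varphi(z,t_0)=1 .
\]

\subsection{Transport of the $r$-matrix}

Let $\cH$ be the Sobolev space $H^1(\gamma,\g)$, which is a Banach Lie algebra. Let $\cH_+$ be the subspace of boundary values of functions holomorphic in $\Sigma_0$. The formula
\[
\pi f(z)=-\frac1{2\pi i}\oint_\gamma r(z,w)f(w)\,dw,\qquad z\in\Sigma_0,
\]
defines a bounded projection onto $\cH_+$, since it differs from the Cauchy projection by an operator with holomorphic kernel.

If $f$ is meromorphic in $\Sigma_0$, with finitely many poles and boundary values in $\cH$, then $(1-\pi)f=\Pi f$. Such functions are dense, by Runge's theorem. Hence $\cH_W:=\ker\pi$ is the closure of a subalgebra of $W$, and is a Lie subalgebra.

Consider the holomorphic family of operators
\[
\mathsf T(t)=\pi\Ad_\varphi^{-1}:\ \cH_+\to\cH_+ .
\]
It is invertible exactly when $\cH=\cH_+\oplus\Ad_\varphi\cH_W$. This condition is independent of the frame and holds at $t_0$. Let $\Theta\subset\cT_0$ be the set where it fails.

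Off $\Theta$, the projection onto $\cH_+$ along $\Ad_\varphi\cH_W$ is $\pi_t=\mathsf T^{-1}\pi\Ad_\varphi^{-1}$. Define
\[
r_t(\cdot,w)x=(1-\pi_t)\,r(\cdot,w)x,\qquad w\in\Sigma_0 .
\]
This is the unique element of $\Ad_\varphi\cH_W$ which is meromorphic in $\Sigma_0$ with principal part $x/(z-w)$. So $r_t=(z-w)^{-1}+\rho_t$, with $\rho_t$ holomorphic on $\Sigma_0\times\Sigma_0$. For meromorphic $f$ as above,
\begin{equation}\label{kernel}
(\pi-\pi_t)f=\sum_p\res_{w=p}(\rho_t-\rho)(\cdot,w)f(w)\,dw .
\end{equation}

Define $A_t$ by (\ref{Ar}), with $\rho_t$ in place of $\rho$. By (\ref{cov}), a change of frame only conjugates
\[
\widetilde L:=\cA-A_t .
\]
The spectral invariants of $\widetilde L$ are therefore well defined on $\cT_0\setminus\Theta$.

\begin{lemma}\label{sol}
The solution $L$ continues along every path in $\cT_0\setminus\Theta$ starting at $t_0$. Along it, $L$ is conjugate to $\widetilde L$ by a holomorphic $G$-valued function on $\Sigma_0$.
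\end{lemma}

\begin{proof}
A dot denotes the derivative along the path, and $\cU$ is evaluated on its tangent vector. Solve the linear equation
\[
\chi^{-1}\dot\chi=-\pi_t\,\cU,\qquad\chi(z,t_0)=1 .
\]
The solution is $G$-valued, holomorphic in $\Sigma_0$, and has $H^1$ boundary values. The equation is covariant under changes of frame, so $\chi$ is defined along the whole path. In the gauge $\chi$, the time component of the connection is $U=\Ad_\chi(1-\pi_t)\cU$.

Put $k=\chi\varphi$ on $\gamma$. Then $U=\dot kk^{-1}$ and
\[
k^{-1}\dot k=\Ad_\varphi^{-1}(1-\pi_t)\cU\in\cH_W .
\]
As $\cH_W$ is a closed subalgebra, $\Ad_k$ preserves it. This has two consequences.

First, $U\in\cH_W$. It is meromorphic in $\Sigma_0$, so it equals $\Pi$ of its principal parts. These are the principal parts of $Q(\chi\cdot\cA)$, for the tangent vector of the path.

Second, $\Ad_\chi$ maps $\Ad_\varphi\cH_W$ onto $\cH_W$, and so it transforms $r_t$ into $r$. By (\ref{cov}), $\chi\cdot A_t=A_r$.

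Let $\ell$ be the principal parts of $\chi\cdot\cA$, and write
\[
\chi\cdot\cA=A_r+b+\Pi^*\ell+E ,
\]
where $E$ is holomorphic in $\Sigma_0$ and vanishes at $t_0$. By flatness, the derivative of this along the path is
\[
D_{A_r}U+[U,b+\Pi^*\ell]+[U,E].
\]
The first two terms lie in $W^*$, by Theorem \ref{conn} and Lemma \ref{W}. Applying $1-\Pi^*$ gives
\[
\dot E=(1-\Pi^*)[U,E].
\]
This is a linear differential equation with bounded coefficients, in the Banach space of bounded holomorphic functions on a slightly smaller domain. Hence $E=0$.

Thus $b+\Pi^*\ell$ solves (\ref{zc}) along the path, with the given initial value. It is the continuation of $L$, and it equals $\chi\cdot\cA-\chi\cdot A_t=\Ad_\chi\widetilde L$.
\end{proof}

\subsection{The determinant}

Differentiating $\mathsf T$ gives $d\mathsf T=-\mathsf T\mathsf B+\mathsf K$, where
\[
\mathsf B=\pi\ad\cU|_{\cH_+},\qquad \mathsf K=-\pi\Ad_\varphi^{-1}(1-\pi)\ad\cU|_{\cH_+}.
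\]
For $f\in\cH_+$, the function $(1-\pi)[\cU,f]=\Pi[\cU,f]$ depends only on fixed-order jets of $f$ at the poles. So $\mathsf K$ has uniformly bounded rank, and it is holomorphic in the trace norm. Off $\Theta$ we have $\mathsf T^{-1}\mathsf K=(\pi-\pi_t)\ad\cU$. By (\ref{kernel}) and (\ref{Ar}),
\[
\operatorname{Tr}(\mathsf T^{-1}\mathsf K)=\sum_\nu\res_{w=c_\nu}\tr\big((\rho_t-\rho)(w,w)\ad\cU(w)\big)dw=\langle A_t-A_r,\cU\rangle .
\]

On $\cT_0\setminus\Theta$ define $\omega=\sum_tH_t(\widetilde L)\,dt$. By Lemma \ref{sol}, $\omega=d\ln\tau$ near $t_0$. By (\ref{affine}), $\omega=\sum_tH_t(\cA)\,dt+\langle A_t,\cU\rangle$. Therefore
\begin{equation}\label{key}
\omega=\operatorname{Tr}(\mathsf T^{-1}\mathsf K)+\eta,\qquad \eta=\sum_tH_t(\cA)\,dt+\langle A_r,\cU\rangle .
\end{equation}
The form $\eta$ is holomorphic on the whole ball on which the frame is defined, including the points of $\Theta$.

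Suppose that this ball contains a point $t_1\notin\Theta$. Along the segment from $t_1$ to $t$, solve $\dot{\mathsf S}=\mathsf B\mathsf S$ with $\mathsf S(t_1)=1$. This gives an invertible operator $\mathsf S(t)$, holomorphic in $t$. Along the segment, the derivative of $\mathsf T\mathsf S$ is $\mathsf K\mathsf S$. So $\mathsf T\mathsf S-\mathsf T(t_1)$ is of trace class, and
\[
F(t)=\det\big(\mathsf T(t_1)^{-1}\mathsf T(t)\mathsf S(t)\big)
\]
is holomorphic on the ball. It vanishes exactly on $\Theta$, and $F(t_1)=1$. By Fredholm's formula for the inverse, $F\mathsf T^{-1}$ is holomorphic.

In particular, the complement of $\Theta$ is dense in this ball. Passing through a chain of overlapping balls from $t_0$, we see that every ball contains such a point $t_1$. Hence $\Theta$ is a hypersurface or is empty. Its complement is connected, so $\omega$ is closed on all of it.

The derivative of $\ln F$ along the segments is $\operatorname{Tr}(\mathsf T^{-1}\mathsf K)$. Put
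\[
\widehat F(t)=F(t)\exp\int_{t_1}^t\eta ,
\]
with the integral taken along the segment. By (\ref{key}), $\ln\widehat F$ and a local primitive of $\omega$ have the same radial derivative at points near $t_1$. They therefore differ by a constant, and $\omega=d\ln\widehat F$ on the ball.

So $\tau$ continues holomorphically along every path in $\cT_0$, and vanishes exactly on $\Theta$. The path in $\cT$ fixed at the start was arbitrary, so the monodromy theorem gives part 1 of Theorem \ref{tau}.

Part 2 follows from Lemma \ref{sol}, together with the fact that $d\ln\tau$ is holomorphic wherever the solution is.

Finally, $F\pi_t$ is holomorphic, and hence so is $FA_t$. Thus $p(\widetilde L)$ is meromorphic on $\Sigma_0\times\cT_0$, with the stated poles. It agrees with $p(L)$ near $t_0$, by Lemma \ref{sol}. Since $\Sigma_0$ may be taken arbitrarily large, the monodromy theorem gives part 3. \qed

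\section{Further discussion and open problems}

\subsection{The rational case and canonical coordinates}

For $\rho=0$ we have $A_r=0$. The Lax matrices of \cite{BHH} have a pole at infinity, whose residue is not an independent coordinate. Move this pole to a finite point by a M\"obius transformation. By (\ref{adM}), the fields $\nabla_t$ for the irregular times at that pole do not depend on its residue, and they do not change it. They therefore descend to the Poisson quotient in which the residue is forgotten. They also keep a diagonal leading coefficient diagonal. This recovers the Birkhoff connection of \cite{BHH} and its properties.

For $\rho=0$, the theorem of Miwa and Malgrange is sharper than Theorem \ref{tau}. It applies to $L$ itself, and to the $\tau$-function defined by the trace form. For $\mathfrak{sl}_n$, our $\tau$ is the $2n$-th power of that function.

In frames where $A=0$ near the poles, neither the Poisson bracket nor $\nabla$ involves $r$. Any $\nabla$-invariant Darboux coordinates for the principal parts therefore serve for all $r$-matrices at once. In such coordinates the deformation equations are Hamilton's equations for the functions $H_t$.

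\subsection{Remaining questions}

We have not treated ramified poles. Nor have we treated poles placed at points where $r$ is singular, such as the fixed points of the involution in \cite{MM}. Theorem \ref{tau} uses genericity only through the existence theorem quoted in Section 5.1, so it extends to any class of unramified poles for which the analogous families are available. It would also be interesting to include the moduli of $r$ among the times, as is done with the modulus of the curve in the elliptic case \cite{KS}.

\appendix
\section{Example: movable essential singularities of the Lax matrix}\label{app}

Let $\g=\mathfrak{sl}_2$, let $q$ be the orthogonal projection onto $\h=\C h$, and let $\lambda\ne0$. Put
\[
r(z,w)=\frac1{z-w}+\lambda q .
\]
Here $W$ consists of the rational functions with $U(\infty)=\lambda q\big(\sum\res U\big)$. A bracket of two such functions vanishes at infinity, and the sum of its residues is off-diagonal. So $W$ is a Lie algebra, which is equivalent to (\ref{cybe}). The same observation shows that $b=\beta h$ is a shift element; we take $\beta\neq0$. Formula (\ref{Ar}) gives $A_r=0$.

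With two simple poles, of residues $x_1$ and $x_2$,
\[
L=\beta h-\lambda q(x_1+x_2)+\sum_\nu\frac{x_\nu}{z-c_\nu},\qquad U_{c_\nu}=-\frac{x_\nu}{z-c_\nu}-\lambda qx_\nu .
\]
Put $c=c_1-c_2$ and $\theta=\beta c+\delta$, where $\delta$ is a constant. Let $Y$ be the matrix with eigenvalues $-c_1,-c_2$ and respective eigenvectors
\[
(e^{\beta c_1+\delta},e^{-\beta c_1-\delta})^T,\qquad(e^{\beta c_2},e^{-\beta c_2})^T .
\]
The kernel of $(z+Y)e^{\beta hz}$ at $z=c_\nu$ is independent of $c_1$ and $c_2$. Consequently
\[
\Psi_0=\big((z-c_1)(z-c_2)\big)^{-1/2}(z+Y)e^{\beta hz}
\]
solves (\ref{lin}) for $\lambda=0$, with some residues $x_\nu^0$. Let $Y_1=Y+\frac12(c_1+c_2)$. Expansion at infinity and the definition of $Y$ give
\[
x_1^0+x_2^0=\beta[Y,h],\qquad \partial_{c_\nu}Y_1=-x_\nu^0,\qquad qY_1=-\tfrac12c\coth\theta\;h .
\]
It follows that $\Psi=e^{\lambda qY_1}\Psi_0$ solves (\ref{lin}) for the given $\lambda$. The upper right entry of $x_1+x_2$ is then
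\[
-\frac{\beta c\,e^{\beta(c_1+c_2)+\delta}}{\sinh\theta}\;e^{-\lambda c\coth\theta}.
\]
This has essential singularities along $\theta\in\pi i\mathbb Z$, whose position depends on the integration constant $\delta$. The spectral invariants are those of the solution with $\lambda=0$, and are meromorphic, as Theorem \ref{tau} requires.

\end{document}
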